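\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublemma}{}[thm]
\newcommand{\R}{\mathbb R}

\title[Normal networks from rooted triple probabilities]{Binary normal networks can be reconstructed from their rooted triple probabilities under the coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rooted triples displayed by a normal phylogenetic network do not always determine it. Nor are they what is observed: with incomplete lineage sorting, every rooted triple occurs in some gene trees, and the data are the frequencies of the triples. We show that these frequencies suffice for all binary normal networks. Under the network multispecies coalescent, with one individual sampled from each species, two non-isomorphic binary normal networks never have the same rooted triple probabilities. There is no bound on the level, no excluded substructure, and no genericity assumption, and inheritance may be independent, common, or correlated. The proof is an algorithm that recovers a network on $n$ leaves in $O(n^4)$ arithmetic operations. It gives a statistically consistent estimator, and it applies to quartet concordance factors when an outgroup is known. To our knowledge, all earlier theorems identifying a whole network from such data require the network to be galled. The result does not extend to tree-child networks, even on three leaves.
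\end{abstract}

\maketitle

\section{Introduction}

A method for inferring phylogenetic networks can only be reliable if the data it uses determine the network. Rooted triples are attractive data, because they are the smallest informative pieces of a gene tree. Normal networks, introduced by Willson~\cite{willson2010}, are an attractive target, because they allow reticulation events to be layered to any depth while keeping every ancestor visible from the present. Francis~\cite{francis2025} surveys the case for this class. It is therefore natural to ask whether a normal network can be recovered from the rooted triples of the genes that evolved on it.

So far, this question has been studied through the set $R(N)$ of rooted triples displayed by a network $N$. Linz and Semple~\cite{linz2020} showed that $R(N)$ need not determine a binary normal network, but that it does so together with the displayed caterpillars on four leaves. Francis and Semple~\cite{fs2025} then proved that the caterpillars can be dropped if two local configurations are forbidden.

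\begin{thm}[\cite{fs2025}]
Among binary normal networks on $X$ having neither near-sibling nor near-stack reticulations, a network $N$ is determined up to isomorphism by $R(N)$.
\label{fs}
\end{thm}

The goal that motivates~\cite{fs2025} is reliable reconstruction from genetic data, and two obstacles separate Theorem~\ref{fs} from it. The first is that the true network may contain a forbidden configuration. The second is that $R(N)$ is not observed. Because of incomplete lineage sorting, a gene tree need not be displayed by the network on which it evolved. In the standard model of this process, the network multispecies coalescent~\cite{meng2009,yu2012,fogg2023}, every rooted triple $xy|z$ has a positive probability $P(xy|z)$ of appearing in a gene tree. A triple that is not displayed can even be more probable than one that is~\cite{ane2024}. What a sample of gene trees estimates is the list of numbers $P(xy|z)$, which we call the \emph{triple probabilities} of the network.

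Triple probabilities underlie the pseudo-likelihood method of Yu and Nakhleh~\cite{yu2015}. Their unrooted analogues, the quartet concordance factors, underlie that of Sol\'is-Lemus and An\'e~\cite{solis2016}. Much effort has gone into finding out what these numbers determine. For generic parameters, concordance factors determine a level-$1$ network, apart from its root and some features of its small cycles~\cite{solis2016,banos2019,allman2024}. There are also results for certain galled level-$2$ networks~\cite{holtgrefe2025}, and for level-$1$ networks using five taxa at a time~\cite{cummings2026}. The strongest theorem known to us is due to Allman, An\'e, Ba\~nos, and Rhodes~\cite{allman2025}. It covers galled tree-child networks of any level that have no small cycles. In a galled network, however, no reticulation lies above another in the same biconnected component. The recent survey~\cite{solis2026} singles out such layered reticulations as a main difficulty for identifiability.

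Our main result removes both obstacles for the whole class of binary normal networks. The parameters of the model are \emph{admissible} if all inheritance probabilities lie strictly between $0$ and $1$, all arc lengths are finite, and each arc joining two tree vertices has positive length. The last part of the statement refers to \emph{ladders}. These are defined in Section~\ref{prelim}; informally, a ladder consists of two sister lineages (the rails) that hybridise only with each other (at the rungs).

\begin{thm}
Let $N_1$ and $N_2$ be binary normal networks on $X$, each with admissible parameters. If they have the same triple probabilities under the network multispecies coalescent, then $N_1\cong N_2$. Moreover, from the triple probabilities of such a network $N$ with $n$ leaves, one can compute the following in $O(n^4)$ arithmetic operations and comparisons:
\begin{enumerate}[{\rm (i)}]
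\item the network $N$;
\item the inheritance probabilities at every reticulation that is not a rung of a ladder; and
\item the number $1-e^{-t}$, where $t$ is the length, for every arc that joins two tree vertices and is not on a rail of a ladder.
\end{enumerate}
\label{main}
\end{thm}

Theorem~\ref{main} holds at every admissible parameter value, not only outside a set of measure zero. This is called full identifiability in~\cite{brits2026}, where it is established for level-$1$ networks, up to redirecting triangles, under several substitution models. We show in Section~\ref{properties} that ``normal'' cannot be weakened to ``tree-child'', and that the exceptions in (ii) and (iii) cannot be omitted. Because the proof is algorithmic, it also gives an estimator.

\begin{cor}
There is an estimator that takes the rooted triple frequencies of $M$ gene trees on $n$ leaves, uses $O(n^4)$ operations, and has the following property. If the gene trees are drawn independently from the coalescent on a binary normal network $N$ with admissible parameters, then, almost surely, it returns $N$ for all sufficiently large $M$.
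\label{consistent}
\end{cor}

The same method works without incomplete lineage sorting, that is, when each gene follows a random displayed tree. In this model, Willson~\cite{willson2012,willson2013} used average distances to recover the parameters of certain normal networks of known topology, and the topology when there is a single reticulation cycle. We obtain the following. Its second part shows that the hypothesis on near reticulations in Theorem~\ref{fs} is not needed once the triples are counted.

\begin{thm}
In the displayed-tree model, a binary normal network and all of its inheritance probabilities can be computed from its triple probabilities in $O(n^4)$ operations. In particular, a binary normal network on $X$ is determined by recording, for each rooted triple, the proportion of its displayed $X$-trees that contain that triple.
\label{displayed}
\end{thm}

The proofs in~\cite{linz2020,fs2025} work upwards from the leaves by removing cherries and reticulated cherries. We work downwards from the root. For a fixed leaf $x$, the differences $P(xy|z)-P(xz|y)$ form a skew-symmetric matrix that is bilinear in the ancestries of $y$ and $z$. If no reticulation lies above $x$, an elimination procedure on this matrix reveals the path from the root to $x$. Otherwise, we use the part of the network already found to cancel the effect of everything above the lowest such reticulation.

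Section~\ref{prelim} gives the definitions and describes the model. Section~\ref{properties} contains the examples limiting Theorem~\ref{main} and the bilinearity lemma. The elimination procedure is in Section~\ref{detecting}. The cancellation and the proofs of the three results are in Section~\ref{reconstructing}, and Section~\ref{discussion} discusses consequences and open problems.

\section{Preliminaries}
\label{prelim}

We fix a finite set $X$ of size $n\ge 3$. An \emph{operation} is an arithmetic operation on, or a comparison of, two real numbers.

\medskip
\noindent{\bf Normal networks.} A \emph{(binary phylogenetic) network} on $X$ is an acyclic directed graph without parallel arcs whose vertices are as follows. There is one \emph{root} $\rho$, of in-degree $0$ and out-degree $2$. The \emph{leaves} have in-degree $1$ and out-degree $0$, and they are the elements of $X$. Every other vertex has in-degree $1$ and out-degree $2$, or is a \emph{reticulation}, with in-degree $2$ and out-degree $1$. We call every vertex of out-degree $2$, including the root, a \emph{tree vertex}. Isomorphisms are required to fix each leaf.

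If there is a directed path from $u$ to $v$, then $u$ is an \emph{ancestor} of $v$ and $v$ is a \emph{descendant} of $u$. We add the word \emph{proper} to exclude $u=v$. The \emph{cluster set} $C_v$ consists of the leaves descended from $v$. The \emph{visibility set} $V_v$ consists of the leaves $x$ such that every path from $\rho$ to $x$ contains $v$. A \emph{tree path} is a directed path in which no vertex, except possibly the first, is a reticulation. We write $L_v$ for the set of leaves that can be reached from $v$ by a tree path. Thus $L_v\subseteq V_v\subseteq C_v$.

A network is \emph{tree-child} if $L_v$ is non-empty for every vertex $v$. An arc $(u,v)$ is a \emph{shortcut} if there is another directed path from $u$ to $v$, and a network is \emph{normal} if it is tree-child and has no shortcut. In a normal network, the parents of a reticulation are tree vertices, and neither is an ancestor of the other.

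\medskip
\noindent{\bf Components and ladders.} Let $N$ be normal. Deleting all arcs directed into reticulations leaves a collection of rooted trees, the \emph{components} of $N$ (compare~\cite{gunawan2017}). The \emph{top} $r$ of a component is either $\rho$ or a reticulation, and the leaves of the component are the elements of $L_r$. Hence $N$ has at most $n$ components and $O(n)$ vertices, and a reticulation $r$ is identified by the set $L_r$. We use the following fact without comment: if $v$ is in the component with top $r$, then each ancestor of $v$ is either on the tree path from $r$ to $v$ or an ancestor of $r$.

A \emph{fork} is a tree vertex neither of whose children is a reticulation. A \emph{ladder} consists of a fork and two tree paths from it to leaves, one through each child, such that every interior vertex of either path has a reticulation child, and the two paths have the same non-empty set of reticulation children. The paths are the \emph{rails}, their interior vertices are \emph{rail vertices}, and these reticulations are the \emph{rungs}. Each rung has one parent on each rail. The rungs need not occur in the same order on the two rails. Figure~\ref{fig}(a) shows a ladder with one rung.

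\medskip
\noindent{\bf The coalescent.} Each arc $(u,v)$ has a length $t_{uv}\ge 0$. The arcs into a reticulation $r$ with parents $p$ and $q$ have \emph{inheritance probabilities} $\gamma_{pr},\gamma_{qr}\in(0,1)$ with sum $1$. For every other arc we put $\gamma_{uv}=1$.

One lineage starts at each leaf and moves towards the root, and a vertex is processed once all of its children have been. The lineages at a vertex with one parent all enter the arc from that parent. At a reticulation $r$, a random number $\Gamma_r\in[0,1]$ with mean $\gamma_{pr}$ is drawn, independently of everything else. Given $\Gamma_r$, each lineage at $r$ independently enters $(p,r)$ with probability $\Gamma_r$, and otherwise enters $(q,r)$. The lineages entering an arc of length $t$ undergo Kingman's coalescent for time $t$, so each pair merges at rate $1$. The lineages that reach $\rho$ continue to merge until one remains. The mergers define a rooted binary tree, the \emph{gene tree}. For distinct leaves $x,y,z$, we let $P(xy|z)$ be the probability that $x$ and $y$ are siblings in the restriction of the gene tree to $\{x,y,z\}$.

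A constant $\Gamma_r$ gives independent inheritance~\cite{yu2012}, a $\{0,1\}$-valued $\Gamma_r$ gives common inheritance, and a beta-distributed $\Gamma_r$ gives the correlated inheritance of~\cite{fogg2023}. We allow any distributions. They need not be known, and they may differ between $N_1$ and $N_2$ in Theorem~\ref{main}.

The process is defined in the same way for lineages started at arbitrary vertices. We use two standard properties, both inherited from Kingman's coalescent. Ignoring some of the starting lineages gives the process for the remaining ones. Also, the lineages present at any one vertex are exchangeable from then on.

Unless stated otherwise, the parameters are admissible. The \emph{displayed-tree model} is obtained by making all lengths infinite. The gene tree is then the tree obtained by independently keeping one arc into each reticulation, according to the inheritance probabilities. The trees that arise in this way are the \emph{displayed $X$-trees} of $N$. Everything in Sections~\ref{properties} and~\ref{detecting}, apart from Lemma~\ref{sharp}, also holds in this model, with $e^{-\infty}=0$.

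\medskip
\noindent{\bf Hitting vectors.} A single lineage is a Markov chain that moves from a vertex $v$ to a parent $u$ with probability $\gamma_{uv}$. Let $h_v(u)$ be the probability that a lineage started at $u$ visits $v$. Restricting $u$ to the leaves gives the \emph{hitting vector} $h_v\in\R^X$, a weighted form of the path-multiplicity vector of~\cite{cardona2009}. Its support is $C_v$, and it equals $1$ precisely on $V_v$. If $x$ is a leaf, then $h_x$ is the unit vector at $x$. For every other vertex $v$, we have
\begin{equation}
h_v=\sum_{w\text{ a child of }v}\gamma_{vw}h_w \qquad\text{in }\R^X.
\label{harmonic}
\end{equation}
For vectors $f$ and $g$, we write $\langle f,g\rangle$ for the standard inner product, and $f\wedge g$ for the matrix whose $(y,z)$-entry is $f(y)g(z)-g(y)f(z)$.

\section{Properties of Normal Networks and Their Triple Probabilities}
\label{properties}

We first show that the restrictions in Theorem~\ref{main} are needed. The ambiguity in the next lemma is well known~\cite{gambette2012,yu2015}.

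\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,d/.style={circle,fill,inner sep=1pt}]
\node[d,label=above:$\rho$] (o) at (0,2.4) {};
\node[d,label=left:$p$] (p) at (-.9,1.4) {};
\node[d,label=right:$q$] (q) at (.9,1.4) {};
\node[d,label=above:$r$] (r) at (0,.7) {};
\node[d,label=below:$a$] (a) at (-1.4,0) {};
\node[d,label=below:$b$] (b) at (0,0) {};
\node[d,label=below:$c$] (c) at (1.4,0) {};
\draw (a)--(p)--(o)--(q)--(c) (p)--(r)--(q) (r)--(b);
\node at (0,-1.1) {(a)};
\begin{scope}[xshift=4.6cm]
\node[d,label=above:$\rho$] (o) at (0,2.4) {};
\node[d,label=right:$u$] (u) at (.8,1.8) {};
\node[d,label=right:$v$] (v) at (.2,1.2) {};
\node[d,label=left:$r$] (r) at (-1,.6) {};
\node[d,label=below:$a$] (a) at (-1,0) {};
\node[d,label=below:$b$] (b) at (.4,0) {};
\node[d,label=below:$c$] (c) at (1.6,0) {};
\draw (a)--(r)--(o)--(u)--(c) (u)--(v)--(b) (v)--(r);
\node at (.2,-1.1) {(b)};
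\end{scope}
\begin{scope}[xshift=10cm]
\node[d,label=above:$\rho$] (o) at (0,3) {};
\node[d,label=left:$p$] (p) at (-.8,2.4) {};
\node[d,label=right:$q$] (q) at (1.2,2.4) {};
\node[d,label=right:$r$] (r) at (.4,1.8) {};
\node[d,label=right:$s$] (s) at (.4,1.2) {};
\node[d,label=left:$p'$] (pp) at (-1.3,1.2) {};
\node[d,label=above:$r'$] (rr) at (-.5,.6) {};
\node[d,label=below:$a$] (a) at (-1.8,0) {};
\node[d,label=below:$c$] (c) at (-.5,0) {};
\node[d,label=below:$b$] (b) at (.8,0) {};
\node[d,label=below:$d$] (dd) at (2,0) {};
\draw (a)--(pp)--(p)--(o)--(q)--(dd) (p)--(r)--(q) (r)--(s)--(b) (pp)--(rr)--(s) (rr)--(c);
\node at (0,-1.1) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A normal network that is a ladder. (b) A tree-child network with a shortcut. (c) A normal network that is not determined by its displayed triples. Arcs are directed downwards.}
\label{fig}
\end{figure}

\begin{lem}
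The networks in Figure~\ref{fig}(a) and (b) realise the same lists of triple probabilities. Furthermore, in (a), the triple probabilities determine none of $\gamma_{pr}$, $t_{\rho p}$, and $t_{\rho q}$.
\label{sharp}
\end{lem}

\begin{proof}
Let $(\gamma,t,t')$ be $(\gamma_{pr},t_{\rho p},t_{\rho q})$ in (a) and $(\gamma_{vr},t_{uv},t_{\rho u})$ in (b). In both networks, only one lineage visits $r$. Conditioning on its choice gives
$$P(ab|c)-P(ac|b)=\gamma(1-e^{-t}),\qquad P(bc|a)-P(ac|b)=(1-\gamma)(1-e^{-t'}).$$
The three probabilities sum to $1$, so they depend only on these two products.
\end{proof}

For the rest of the paper, $N$ is a binary normal network on $X$. The next lemma collects the combinatorial facts that we need.

\begin{lem}
The following hold in $N$.
\begin{enumerate}[{\rm (i)}]
\item If $v$ and $w$ are the two children of a tree vertex, then $V_w\cap C_v=\emptyset$.
\item If $u$ is a fork with children $u_1$ and $u_2$, then $V_{u_1}=V_u-C_{u_2}$.
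\item If exactly one child $v'$ of a vertex $v$ is not a reticulation, then $V_v=V_{v'}$ and $L_v=L_{v'}$.
\item The hitting vectors of the reticulations are linearly independent.
\end{enumerate}
\label{basic}
\end{lem}

\begin{proof}
In (i), neither of $v$ and $w$ is an ancestor of the other, as there are no shortcuts. So, for $x\in C_v$, a path from $\rho$ to $x$ through $v$ avoids $w$.

In (ii), we have $V_{u_1}\subseteq V_u-C_{u_2}$ by (i), since $u$ is the only parent of $u_1$. Conversely, a path from $\rho$ to a leaf in $V_u-C_{u_2}$ contains $u$ and avoids $u_2$, so it contains $u_1$.

In (iii), it is clear that $L_v=L_{v'}$ and $V_{v'}\subseteq V_v$, with equality if $v$ is a reticulation. Otherwise $v$ has a reticulation child $w$, whose other parent $q$ is not a descendant of $v$. Suppose that $x\in V_v-V_{v'}$. A path from $\rho$ to $x$ that avoids $v'$ must use $(v,w)$, and so $x\in C_w$. But then a path from $\rho$ to $x$ that uses $(q,w)$ avoids $v$, a contradiction.

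For (iv), choose $z_w\in L_w$ for each reticulation $w$. Then $h_w(z_w)=1$, and $h_w(z_{w'})=0$ unless $w$ is an ancestor of $w'$. So the matrix $(h_w(z_{w'}))$ is unitriangular in a topological order.
\end{proof}

Fix a leaf $x$. For vertices $u,v\ne x$, start lineages labelled $0$, $1$, and $2$ at $x$, $u$, and $v$, respectively. Let $\Delta_x(u,v)$ be the probability of the gene tree $01|2$ minus the probability of $02|1$. Then $\Delta_x(u,v)=-\Delta_x(v,u)$, and in particular $\Delta_x(u,u)=0$. For distinct leaves $y,z\ne x$,
$$\Delta_x(y,z)=P(xy|z)-P(xz|y),$$
so the values of $\Delta_x$ on leaves are known from the data.

Let $U_x$ be the set of proper ancestors of $x$. For a vertex $u\ne x$ and for $p\in U_x$, let $\eta_u(p)$ be the probability that $p$ is the first vertex of $U_x$ visited by a lineage started at $u$. If there is a tree path from $v$ to $u$, let $d(v,u)$ be its total length. The proof of the next lemma iterates the familiar device of conditioning on the choice made by a solitary lineage~\cite{solis2016,banos2019}.

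\begin{lem}
Let $x$ be a leaf, and let $u$ and $v$ be vertices other than $x$.
\begin{enumerate}[{\rm (i)}]
\item We have $\Delta_x(u,v)=\sum_{p,q\in U_x}\eta_u(p)\,\eta_v(q)\,\Delta_x(p,q)$.
\item If there is a tree path from $v$ to $x$ through $u$, then $\Delta_x(u,v)=1-e^{-d(v,u)}$.
\end{enumerate}
\label{bilinear}
\end{lem}

\begin{proof}
We prove (i) by induction on the number of ancestors of $u$ plus the number of ancestors of $v$. Both sides are skew-symmetric in $u$ and $v$, so they agree if $u=v$. They also agree if $u,v\in U_x$. In every other case, one of the two vertices, say $u$, lies outside $U_x$ and is not an ancestor of the other. Neither lineage $0$ nor lineage $2$ can then visit $u$. So lineage $1$ is alone at $u$ and in the next arc, and the choice it makes at $u$ is independent of the randomness elsewhere. Summing over the parents $u'$ of $u$, we get
$$\Delta_x(u,v)=\sum_{u'}\gamma_{u'u}\,\Delta_x(u',v).$$
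Since also $\eta_u=\sum_{u'}\gamma_{u'u}\,\eta_{u'}$, part (i) follows by induction.

In (ii), lineages $0$ and $1$ travel together from $u$ to $v$. With probability $1-e^{-d(v,u)}$ they merge on the way, which gives $01|2$. Otherwise, three separate lineages are present at $v$, and the three gene trees are equally likely.
\end{proof}

\section{Detecting Components From Triple Probabilities}
\label{detecting}

This section shows how to recover a single component. Here and below, the triple probabilities are available to every computation. The first step is to find the leaves of the component.

\begin{lem}
Given the set $V_v$ for some vertex $v$, one can compute $L_v$ in $O(n^2|L_v|)$ operations.
\label{leaves}
\end{lem}

\begin{proof}
If $|V_v|=1$, then $L_v=V_v$. Otherwise, repeated use of Lemma~\ref{basic}(iii) shows that there is a fork $u$, with children $u_1$ and $u_2$, such that $V_u=V_v$ and $L_v$ is the disjoint union of $L_{u_1}$ and $L_{u_2}$. By recursion, it suffices to find $V_{u_1}$ and $V_{u_2}$ in $O(n^2)$ operations.

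A \emph{pair} will mean a $2$-element subset of $V_u$. Call a pair \emph{split} if it meets both $V_{u_1}$ and $V_{u_2}$. By Lemma~\ref{basic}(ii), a pair that is not split is contained in $C_{u_1}$ or in $C_{u_2}$. For pairs $Y$ and $Z$, define
$$S(Y,Z)=\sum_{z\in Z-Y}P(Y|z)-\sum_{y\in Y-Z}P(Z|y),$$
where $\{a,b\}|c$ stands for $ab|c$. Note that $S(Y,Z)=-S(Z,Y)$.

\begin{sublemma}
If $Z$ is split, then $S(Y,Z)\ge 0$, with equality if and only if $Y$ is split.
\label{split}
\end{sublemma}

Run the process from the leaves in $Y\cup Z$, and let $T$ be the gene tree. Then $S(Y,Z)$ is the expectation of $s(T)$, the number of triples of $T$ of the form $Y|z$ minus the number of the form $Z|y$. All lineages pass through $u$. Condition on the history up to their arrival at $u$. This history partitions $Y\cup Z$ into \emph{blocks} of leaves that have merged. The two members of $Z$ arrive along different arcs, so they are in different blocks.

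First suppose that $Y$ is contained in one block. If this block contains a member of $Z$, then $T$ has no triple $Z|y$, and it has the triple $Y|z$ for the other member $z$ of $Z$. Thus $s(T)\ge 1$. If the block contains no member of $Z$, then there are three blocks. In this case $s(T)=0$ if the members of $Z$ are the next to merge, and $s(T)=2$ otherwise. Either way, the conditional expectation of $s(T)$ is positive.

Now suppose that the members of $Y$ are in different blocks. Each block is then a singleton, or consists of one element of $Y-Z$ and one of $Z-Y$. As $|Y-Z|=|Z-Y|$, there is an involution of $Y\cup Z$ that fixes $Y\cap Z$ pointwise, swaps the two elements of each non-singleton block, and matches the remaining elements of $Y-Z$ with those of $Z-Y$. It permutes the blocks, so, by exchangeability at $u$, it preserves the conditional distribution of $T$. It also interchanges $Y$ and $Z$, so it reverses the sign of $s(T)$. Hence the conditional expectation of $s(T)$ is zero.

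It follows that $S(Y,Z)\ge0$, with strict inequality precisely when the members of $Y$ have a positive probability of merging before they reach $u$. This probability is zero if $Y$ is split. If $Y\subseteq C_{u_i}$, then $u_i$ is a tree vertex, and so $t_{uu_i}>0$. Choose routes from the two members of $Y$ up to $u_i$ that coincide from their first common vertex onwards. With positive probability, the two lineages follow these routes and merge before reaching $u$. This proves (\ref{split}).

Now scan the pairs while holding a current pair $Z$, and replace $Z$ by the scanned pair $Y$ whenever $S(Y,Z)<0$. By (\ref{split}) and skew-symmetry, $Z$ is split once a split pair has been scanned, and it never changes after that. A second scan finds all split pairs as the solutions of $S(Y,Z)=0$. They are the edges of a complete bipartite graph with parts $V_{u_1}$ and $V_{u_2}$.
\end{proof}

The following notation is used for the rest of the paper. Let $r$ be the top of a component. If $r$ is a reticulation whose child is a leaf, we call the component \emph{trivial}. By Lemma~\ref{basic}(i), this happens precisely when $|C_r|=1$. Suppose that the component is not trivial, and let $x\in L_r$. Let $v_0,v_1,\ldots,v_k$ be the tree vertices, in order, on the tree path from $r$ to $x$, and put $v_{k+1}=x$. Thus $v_0$ is $\rho$ if $r=\rho$, and is the child of $r$ otherwise. For $0\le i\le k$, let $w_i$ be the child of $v_i$ other than $v_{i+1}$, and let
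$$a_i=\gamma_{v_iw_i}h_{w_i}=h_{v_i}-h_{v_{i+1}}\in\R^X.$$
Put $\tau_0=1$, and $\tau_i=1-e^{-d(v_{i-1},v_i)}>0$ for $1\le i\le k$. The \emph{profile} of $x$ is the sequence of vectors $F_0,\ldots,F_{k+1}\in\R^X$ defined by
\begin{equation}
F_{k+1}=h_x,\qquad F_i=(1-\tau_i)F_{i+1}+\tau_ih_{v_i}\quad(0\le i\le k).
\label{profile}
\end{equation}
Each $F_i$ is non-negative, has support $C_{v_i}$, and equals $1$ at $x$. Also, $F_0=h_{v_0}=h_r$. For $y\ne x$, downward induction on $i$ gives
\begin{equation}
F_{i+1}(y)=\sum_{j=i+1}^k\big(1-e^{-d(v_i,v_j)}\big)a_j(y)\qquad(0\le i\le k).
\label{explicit}
\end{equation}
This is the probability that the lineages of $x$ and $y$ merge below $v_i$. Finally, define a matrix $W_x$, indexed by $X-\{x\}$, by
$$W_x(y,z)=\sum_{i,j=0}^k a_i(y)\,a_j(z)\,\Delta_x(v_i,v_j).$$
If $r=\rho$, then $U_x=\{v_0,\ldots,v_k\}$ and $\eta_y(v_i)=a_i(y)$. In that case $W_x(y,z)=\Delta_x(y,z)$ by Lemma~\ref{bilinear}(i), so $W_x$ is known from the data. The other components are dealt with in Section~\ref{reconstructing}.

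\begin{lem}
Given $x$, $h_r$, and $W_x$, one can compute the profile of $x$ in $O(n^3)$ operations.
\label{peel}
\end{lem}

\begin{proof}
Since $F_i(x)=1$ for all $i$, we restrict all vectors in this proof to $X-\{x\}$. In particular, $F_{k+1}=0$.

\begin{sublemma}
$W_x=\sum_{i=0}^k F_{i+1}\wedge F_i$.
\label{wedge}
\end{sublemma}

By Lemma~\ref{bilinear}(ii) and \eqref{explicit},
$$W_x=\sum_{0\le i<j\le k}\big(1-e^{-d(v_i,v_j)}\big)\,a_j\wedge a_i=\sum_{i=0}^kF_{i+1}\wedge(h_{v_i}-h_{v_{i+1}}).$$
As $F_0\wedge h_{v_0}=0$ and $F_{k+1}=0$, reindexing turns the last sum into $\sum_{i=0}^k(F_{i+1}-F_i)\wedge h_{v_i}$. By \eqref{profile}, both $(F_{i+1}-F_i)\wedge h_{v_i}$ and $F_{i+1}\wedge F_i$ equal $\tau_iF_{i+1}\wedge h_{v_i}$. This proves (\ref{wedge}).

We are given $F_0=h_r$. Suppose that $F_0,\ldots,F_i$ have been found and that $F_i\ne0$, which means that $i\le k$. By (\ref{wedge}), we can compute
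$$W^{(i)}=W_x-\sum_{j<i}F_{j+1}\wedge F_j=\sum_{j=i}^kF_{j+1}\wedge F_j.$$
Let $z\ne x$ be a leaf with $F_i(z)>0$. If $z\notin C_{v_{i+1}}$, then $F_j(z)=0$ for all $j>i$, and so
\begin{equation}
W^{(i)}(y,z)=F_{i+1}(y)F_i(z)\ge 0\qquad\text{for all }y\ne x.
\label{column}
\end{equation}
By Lemma~\ref{basic}(i), any $z_0\in L_{w_i}$ is a leaf of this kind. On the other hand, if $z\in C_{v_{i+1}}$, then \eqref{column} for $z_0$ and skew-symmetry give
$$W^{(i)}(z_0,z)=-F_{i+1}(z)F_i(z_0)<0.$$
So we choose any $z$ with $F_i(z)>0$ whose column in $W^{(i)}$ is non-negative. Such a leaf exists and is not in $C_{v_{i+1}}$. By \eqref{column}, dividing its column by $F_i(z)$ gives $F_{i+1}$. We stop when this vector is zero. There are $O(n)$ steps, and each takes $O(n^2)$ operations.
\end{proof}

\begin{lem}
Given $L_r$ and the profiles of its members, one can compute the component with top $r$ and, for each arc from this component to a reticulation $w$, the tail of the arc and the set $V_w$. This takes $O(n^3)$ operations.
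\label{component}
\end{lem}

\begin{proof}
Distinct tree vertices of the component have distinct cluster sets. If one is an ancestor of the other, this follows from Lemma~\ref{basic}(i). If not, a leaf at the end of a tree path from one is not a descendant of the other. The supports of the vectors in the profile of $x$ are the cluster sets along the path to $x$. Merging the common initial segments of these sequences, over all $x\in L_r$, therefore gives the component.

A tree vertex has a reticulation child precisely when it has only one child in the component. Write such a vertex as $v_i$ on the path to some $x\in L_r$. On the set $C_{v_i}-C_{v_{i+1}}$, we have $F_i=\tau_i\gamma_{v_iw_i}h_{w_i}$. This set contains $V_{w_i}$ by Lemma~\ref{basic}(i). Hence $V_{w_i}$ consists of the leaves of this set at which $F_i$ is largest.
\end{proof}

\noindent{\bf Remark.} The network in Figure~\ref{fig}(c) displays the same rooted triples as the network obtained by interchanging $a$ with $d$ and $b$ with $c$. This is the smallest instance of the last example in~\cite{fs2025}. For the network in the figure, (\ref{wedge}) gives
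$$\Delta_a(c,b)+\Delta_a(b,d)+\Delta_a(d,c)=\gamma_{pr}\gamma_{p'r'}(1-e^{-t_{\rho p}})(1-e^{-t_{pp'}})>0.$$
For the relabelled network, the left-hand side is zero. So one linear statistic separates the two networks, whatever their parameters.

\section{Reconstructing Normal Networks From Triple Probabilities}
\label{reconstructing}

We build $N$ one component at a time. Let $A$ be the vertex set of a non-empty union of components, and suppose that $A$ contains all ancestors of its members. We say that $A$ is \emph{resolved} if the following have been computed:
\begin{enumerate}[{\rm (R1)}]
\item the subgraph induced by $A$, and the arcs leaving $A$, where each reticulation $w$ with a parent in $A$ is named by the set $L_w$;
\item the hitting vector of the top of each component in $A$; and
\item the profile of each leaf of a non-trivial component in $A$.
\end{enumerate}
A reticulation outside $A$ is \emph{ready} if both of its parents are in $A$. From (R1) we can list the ready reticulations, and also the ladders whose forks are in $A$. The next three lemmas show how to add the component of a ready reticulation.

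We need some facts about consecutive terms of a profile. In the notation of Section~\ref{detecting}, put $G_i=F_i-F_{i+1}$ for $0\le i\le k$, and $G_{k+1}=0$. By \eqref{profile},
\begin{equation}
G_i=\tau_i(h_{v_i}-F_{i+1})\qquad(0\le i\le k).
\label{G1}
\end{equation}
For $i<k$, we also have $h_{v_{i+1}}-F_{i+1}=(1-\tau_{i+1})(h_{v_{i+1}}-F_{i+2})$. Therefore
\begin{equation}
G_k=\tau_ka_k,\qquad G_i=\tau_ia_i+\frac{\tau_i(1-\tau_{i+1})}{\tau_{i+1}}\,G_{i+1}\quad(0\le i<k).
\label{G2}
\end{equation}
As the parameters are admissible, $0<\tau_j<1$ for $1\le j\le k$. So the following hold for $0\le i\le k$.
\begin{enumerate}[{\rm (G1)}]
\item $G_i$ is a linear combination of $h_{w_i},\ldots,h_{w_k}$ with positive coefficients. Its support is $C_{v_i}-\{x\}$.
\item $G_i$ and $G_{i+1}$ span the same space as $h_{w_i}$ and $G_{i+1}$.
\item Given the profile and the value $h_{v_i}(y)$ for one leaf $y\in C_{v_i}-\{x\}$, we can compute $\tau_i$ and the whole vector $h_{v_i}$.
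\end{enumerate}
Here (G1) and (G2) follow from \eqref{G2}. For (G3), evaluate \eqref{G1} at $y$ and use $G_i(y)>0$ to find $\tau_i$, and then solve \eqref{G1} for $h_{v_i}$. When a second leaf $x'$ is involved, we put primes on the objects associated with it.

\begin{lem}
If $A$ is resolved and $r$ is ready, then one can compute $h_r$ in $O(n)$ operations.
\label{hitting}
\end{lem}

\begin{proof}
Let $p$ and $q$ be the parents of $r$. Choose $x\in L_p$, $x'\in L_q$, and $z\in L_r$. Write $p=v_i$ and $q=v'_j$, so that $r=w_i=w'_j$. Put $g=G_{i+1}$ and $g'=G'_{j+1}$. By (G2), we know spanning vectors for the spaces
$$E=\operatorname{span}(h_r,g)\qquad\text{and}\qquad E'=\operatorname{span}(h_r,g').$$
We have $h_r(z)=1$, and $g(z)=g'(z)=0$ by Lemma~\ref{basic}(i). Evaluating at $z$ shows that
$$E\cap E'=\R h_r\oplus(\R g\cap\R g').$$
So, if $\R g\cap\R g'=\{0\}$, then $h_r$ is the unique vector in $E\cap E'$ with value $1$ at $z$. We may thus assume that $g$ and $g'$ are non-zero and proportional.

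\begin{sublemma}
There is a leaf $y$ with $g(y)>0$ and $h_r(y)=0$.
\label{witness}
\end{sublemma}

Consider the vertices $w_l$ with $l>i$ and $w'_m$ with $m>j$. If one of them, say $w$, is not a reticulation, then $w\in A$. Any $y\in L_w$ is then in $A$, and so is not a descendant of $r$. By (G1), it is in the common support of $g$ and $g'$.

If all of them are reticulations, then (G1) and Lemma~\ref{basic}(iv) imply that $w_{i+1}=w'_m$ for some $m>j$. The vertices $v_{i+1}$ and $v'_m$ are distinct, as otherwise $p$ and $q$ would lie on a common tree path. They are therefore the two parents of $w_{i+1}$, and so every proper ancestor of $w_{i+1}$ is in $A$. Also $w_{i+1}\ne r$, since $N$ has no shortcuts. Hence any $y\in L_{w_{i+1}}$ has the required properties, and (\ref{witness}) holds.

By \eqref{G2}, the known vector $f=G_i/G_i(z)$ equals $h_r+\lambda g$ for some number $\lambda$. Since $h_r$ is non-negative, (\ref{witness}) shows that $\lambda$ is the minimum of $f(y)/g(y)$ over the leaves $y$ with $g(y)>0$. This gives $\lambda$, and hence $h_r$.
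\end{proof}

\begin{lem}
Let $A$ be resolved. Each of the following can be computed in $O(n^3)$ operations in total.
\begin{enumerate}[{\rm (i)}]
\item The inheritance probabilities at every reticulation that has both parents in $A$ and is not a rung.
\item The vector $h_v$ for every tree vertex $v$ that is an ancestor of a ready reticulation and is not a rail vertex.
\item If $A$ contains every vertex, the number $1-e^{-t_{uv}}$ for every arc $(u,v)$ joining two tree vertices such that $v$ is not a rail vertex.
\end{enumerate}
\label{parameters}
\end{lem}

\begin{proof}
For (i), let $w$ be such a reticulation, with parents $p$ and $q$, and let $z\in L_w$. If a vertex $v$ has a tree path to $p$ and is not an ancestor of $q$, then $h_v(z)=\gamma_{pw}$. So it suffices to find $h_v$ for one such $v$, possibly after interchanging $p$ and $q$.

Suppose that $p$ and $q$ are in different components. We may assume that the top $v$ of the component of $p$ is not an ancestor of the top of the component of $q$. Then $v$ is not an ancestor of $q$, and $h_v$ is known by (R2).

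Now suppose that $p$ and $q$ are in the same component, and choose $x\in L_p$ and $x'\in L_q$. Since neither of $p$ and $q$ is an ancestor of the other, the paths to $x$ and $x'$ separate at a fork $u=v_i=v'_i$ that is a proper ancestor of both. Then $v_{i+1}$ and $v'_{i+1}$ are tree vertices, and it suffices to find $h_{v_{i+1}}$. As $h_u(x')=1$, we can compute $h_u$ by (G3). By \eqref{harmonic} and \eqref{G1},
$$h_u-F_{i+2}-F'_{i+2}=\frac{1}{\tau_{i+1}}\,G_{i+1}+\frac{1}{\tau'_{i+1}}\,G'_{i+1}.$$
If $G_{i+1}$ and $G'_{i+1}$ are linearly independent, this equation determines $\tau_{i+1}$, and then \eqref{G1} gives $h_{v_{i+1}}$.

Assume that they are dependent. Both are non-zero, so they are proportional and have the same support. If some $w_l$ with $l>i$ were not a reticulation, then a leaf in $L_{w_l}$ would be in the support of $G_{i+1}$ and in $V_{v_{i+1}}$. By Lemma~\ref{basic}(i), it would not be in the support of $G'_{i+1}$. Thus all $w_l$ with $l>i$ are reticulations and, by symmetry, so are all $w'_m$ with $m>i$. By (G1) and Lemma~\ref{basic}(iv), these two sets of reticulations are equal. The paths from $u$ to $x$ and $x'$ therefore form a ladder, and $w$ is one of its rungs. This contradiction proves (i).

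For (ii) and (iii), choose $x\in L_v$, and write $v=v_i$. In (ii), take $y\in L_r$, where $r$ is a ready descendant of $v$. In (iii), take any $y\in C_v-\{x\}$. In both cases $y\in C_v-\{x\}$, and every reticulation that is an ancestor of $y$ has both parents in $A$. A lineage that reaches a rung continues to the fork of that ladder whichever parent it chooses, and it visits only rail vertices in between. As $v$ is not a rail vertex, $h_v(y)$ does not depend on the inheritance probabilities at the rungs. We can therefore calculate $h_v(y)$ from (R1) and part (i), using the value $\frac12$ at each rung. Now (G3) gives $\tau_i$ and $h_v$.

Each of the $O(n)$ vertices considered in this proof takes $O(n^2)$ operations at most.
\end{proof}

The next lemma is the cancellation described in the introduction. We replace each leaf by a signed combination of leaves whose net ancestry enters $U_x$ only below $r$.

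\begin{lem}
Let $A$ be resolved, and let $r$ be a ready reticulation whose component is not trivial. For each $x\in L_r$, one can compute $W_x$ in $O(n^3)$ operations.
\label{cancel}
\end{lem}

\begin{proof}
Call a ladder \emph{relevant} if one of its rail vertices is an ancestor of $r$. The rails of a relevant ladder lie in $A$, and so each of its rungs is in $A$ or is ready. Let $Q$ consist of the proper ancestors of $r$ that are not rail vertices, together with the rungs and the two end leaves of every relevant ladder. Every member of $Q$ is in $A$ or is ready. In particular, no member of $Q$ is a proper descendant of $r$. By (R2) and Lemmas~\ref{hitting} and~\ref{parameters}(ii), we can compute $h_r$ and all $h_v$ with $v\in Q$.

\begin{sublemma}
For each $y\in X-\{x\}$, there is a vector $b_y\in\R^X$ that vanishes on $C_r$ and satisfies
$$\langle h_v,b_y\rangle=h_v(y)-h_r(y)h_v(x)\qquad\text{for all }v\in Q.$$
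\label{solvable}
\end{sublemma}

If $y\notin C_r$, take $b_y=h_y$. Otherwise, follow a lineage from $y$ until it first visits a vertex that is not a proper descendant of $r$. It stops at $r$ with probability $h_r(y)$. For $u\ne r$, let $\theta(u)$ be the probability that it stops at $u$. The lineage meets no member of $Q$ before it stops, and $h_v(r)=h_v(x)$ for $v\in Q$. Hence
\begin{equation}
h_v(y)=h_r(y)h_v(x)+\sum_{u\ne r}\theta(u)h_v(u)\qquad\text{for all }v\in Q.
\label{stop}
\end{equation}

Let $u\ne r$ have $\theta(u)>0$. Then $u$ is not a descendant of $r$, but it has a child $w$ that is a proper descendant of $r$. So $w$ is a reticulation whose other parent is a descendant of $r$. As $(u,w)$ is not a shortcut, $u$ is not an ancestor of $r$. Choose $\ell_u\in L_u$. The reticulation $r$ is neither an ancestor of $u$ nor on the tree path from $u$ to $\ell_u$, so $\ell_u\notin C_r$.

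We claim that no vertex after $u$ on this tree path is in $Q$. Such a vertex is not an ancestor of $r$, because $u$ is not. It is not a rung, because it is not a reticulation. The remaining possibility is that $\ell_u$ is an end leaf of a relevant ladder. The fork of this ladder is an ancestor of $r$, so $u$ is not an ancestor of the fork. Thus $u$ is a rail vertex of the ladder and $w$ is one of its rungs. But then $w\in Q$, although $w$ is a proper descendant of $r$. This proves the claim.

It follows that $h_v(\ell_u)=h_v(u)$ for all $v\in Q$. By \eqref{stop}, the vector $b_y=\sum_u\theta(u)h_{\ell_u}$ has the required properties, and (\ref{solvable}) holds.

The conditions in (\ref{solvable}) form a linear system with known coefficients. For each $y$, compute any solution $b_y$, and put $f_y=h_y-b_y$. Then $f_y(x)=0$, and
\begin{equation}
\langle h_v,f_y\rangle=h_r(y)h_v(x)
\label{above}
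\end{equation}
for all $v\in Q$. Both sides of \eqref{above} are linear in the vector $h_v$. By \eqref{harmonic}, the hitting vector of a rail vertex is a linear combination of the hitting vectors of the rungs and an end leaf of its ladder. So \eqref{above} holds for every proper ancestor $v$ of $r$.

\begin{sublemma}
The function $\mu_y=\sum_{\ell\ne x}f_y(\ell)\,\eta_\ell$ on $U_x$ takes the value $a_i(y)$ at $v_i$ for $0\le i\le k$, and vanishes elsewhere.
\label{entrance}
\end{sublemma}

Let $\nu_y$ be the function on $U_x$ with these stated values. The matrix $(h_v(u))_{u,v\in U_x}$ is unitriangular in a topological order. So it suffices to show that $\sum_u\mu_y(u)h_v(u)=\sum_u\nu_y(u)h_v(u)$ for each $v\in U_x$. By the Markov property, $\sum_u\eta_\ell(u)h_v(u)=h_v(\ell)$ for each leaf $\ell\ne x$. The equation to be checked is therefore
$$\langle h_v,f_y\rangle=\sum_{i=0}^ka_i(y)h_v(v_i).$$
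If $v$ is a proper ancestor of $r$, then $h_v(v_i)=h_v(x)$ for all $i$. As $\sum_ia_i(y)=h_r(y)$, the equation is \eqref{above}. If $v$ is $r$ or one of $v_0,\ldots,v_k$, then $h_v$ is supported in $C_r$, where $b_y$ vanishes, and both sides equal $h_v(y)$. This proves (\ref{entrance}).

By Lemma~\ref{bilinear}(i) and (\ref{entrance}),
$$\sum_{\ell,\ell'\in X-\{x\}}f_y(\ell)f_z(\ell')\,\Delta_x(\ell,\ell')=\sum_{p,q\in U_x}\mu_y(p)\mu_z(q)\,\Delta_x(p,q)=W_x(y,z).$$
Everything on the left is known. The systems in (\ref{solvable}) share one coefficient matrix, which has $O(n)$ rows and columns. So one Gaussian elimination and two matrix products give $W_x$ in $O(n^3)$ operations.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the component of the root. Here $V_\rho=X$ and $h_\rho$ is the all-ones vector. Lemma~\ref{leaves} gives $L_\rho$. For each $x\in L_\rho$, the matrix $W_x$ is known from the data, and Lemma~\ref{peel} gives the profile of $x$. Lemma~\ref{component} then gives the component and the set $V_w$ for the head $w$ of each arc leaving it, and Lemma~\ref{leaves} gives $L_w$. Thus the vertex set of this component is resolved.

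Suppose that $A$ is resolved and that some arc leaves $A$. Choose a vertex outside $A$ that has no proper ancestor outside $A$. As $A$ is a union of components, this vertex is a reticulation, and so there is a ready reticulation. Let $r$ be any ready reticulation. We know $L_r$ by (R1), and Lemma~\ref{hitting} gives $h_r$. If $|C_r|=1$, then the component of $r$ is trivial and we add it to $A$. Otherwise, Lemmas~\ref{cancel} and~\ref{peel} give the profile of each $x\in L_r$. Lemmas~\ref{component} and~\ref{leaves} then give the component, the arcs leaving it, and the names of their heads. In both cases, the union of $A$ and the component of $r$ is resolved.

After at most $n$ rounds, no arc leaves $A$. Then $A$ contains every vertex, and we have found $N$. Parts (i) and (iii) of Lemma~\ref{parameters} give the parameters in the statement. Lemma~\ref{leaves} is applied once to the root and once for each arc into a reticulation, at a total cost of $O(n^3)$. All other work costs $O(n^3)$ for each component and $O(n^3)$ for each leaf. So the algorithm uses $O(n^4)$ operations.

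The only input to the algorithm is the list of triple probabilities. If $N_1$ and $N_2$ have the same list, then the output is isomorphic to both, and so $N_1\cong N_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consistent}]
Make the algorithm deterministic by fixing an order on $X$, and regard each comparison as a test of whether a computed number is negative, zero, or positive. The estimator runs this algorithm on the observed frequencies $\widehat P$, but a test reports zero whenever the number has absolute value at most $M^{-1/3}$. If a step cannot be carried out, or the bound on the number of operations is exceeded, it returns a fixed tree.

Consider the exact run on the true probabilities $P$. It tests finitely many numbers, and each is the value at $P$ of a rational function that is defined at $P$. These functions have a common Lipschitz constant $K>0$, for the maximum norm, on a neighbourhood of $P$. Let $\varepsilon>0$ be a lower bound on the absolute values of the non-zero numbers tested. Take $M$ so large that $2M^{-1/3}<\varepsilon$ and the neighbourhood contains the ball of radius $M^{-1/3}/K$ about $P$. If $\widehat P$ is in this ball, then, by induction along the run, every test has the same outcome as in the exact run. The estimator then returns $N$. By Hoeffding's inequality, $\widehat P$ is outside the ball with probability at most $n^3\exp(-2M^{1/3}/K^2)$. This is summable over $M$, and the Borel--Cantelli lemma completes the proof.
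\end{proof}

\begin{proof}[Proof of Theorem~\ref{displayed}]
In the displayed-tree model, every $\tau_i$ equals $1$, and so $F_i=h_{v_i}$. Thus, if $A$ is resolved, we know the hitting vector of every vertex of $A$. Let $w=w_i$ be a reticulation with a parent $v_i$ in $A$. Then $F_i-F_{i+1}=\gamma_{v_iw}h_w$, and evaluating at a leaf of $L_w$ gives $\gamma_{v_iw}$ and hence $h_w$. This replaces Lemmas~\ref{hitting} and~\ref{parameters}, which are the only steps of the algorithm that need the lengths to be finite. The proofs of Lemma~\ref{cancel} and Theorem~\ref{main} are otherwise unchanged, and the first statement follows.

In a binary normal network with $m$ reticulations, the $2^m$ ways of keeping one arc into each reticulation give $2^m$ distinct $X$-trees~\cite{iersel2010,willson2012}. So the proportions in the second statement are the triple probabilities when all inheritance probabilities equal $\frac12$.
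\end{proof}

\section{Discussion}
\label{discussion}

Theorem~\ref{main} applies to the data used by existing methods. Suppose that an outgroup $o$ is attached above the root of $N$. If two of the lineages of $x$, $y$, and $z$ merge below $\rho$, then the first such merger decides both their rooted triple and their unrooted quartet with $o$. If not, both are uniformly distributed. So the concordance factor of the quartet $xy|zo$ is $P(xy|z)$, a correspondence noted in~\cite{solis2016}. Every binary normal network is therefore determined by quartet concordance factors once an outgroup is known.

The theorem also justifies the pseudo-likelihood of~\cite{yu2015} when the search is confined to normal networks. Assume independent inheritance, and restrict each of the finitely many binary normal networks on $X$ to a compact set of admissible parameters, with the true parameters included. On these sets, the triple probabilities $P'$ of a candidate are continuous and positive. So $\sum\widehat P(xy|z)\log P'(xy|z)$ converges almost surely, and uniformly, to $\sum P(xy|z)\log P'(xy|z)$. The limit is maximised only where $P'=P$, and hence only on the true network. Thus a global maximiser of the pseudo-likelihood eventually has the correct topology.

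The parameters left undetermined in ladders can be recovered by further sampling. If the pendant arcs have positive length, then sampling two individuals from each species amounts to replacing each leaf by a cherry. The resulting network is normal and has no ladders, so Theorem~\ref{main} gives all of its inheritance probabilities.

Francis and Semple~\cite{fs2025} stress a second task, which is to decide whether given data come from a network in the class at all. For exact probabilities in the displayed-tree model, Theorem~\ref{displayed} supplies a test: run the algorithm, check that it returns a normal network with valid inheritance probabilities, and compare the triple probabilities of that network with the input. Under the coalescent, the algorithm reduces the question to a single candidate network. It does not return every parameter, so a full description of the possible lists of triple probabilities remains open. Our results use the frequencies of the triples throughout, and they do not address the conjecture in~\cite{fs2025} about the set $R(N)$ alone.

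Lastly, Corollary~\ref{consistent} assumes that the gene trees are known without error, and its proof gives no useful bound on how many are needed. The constant $K$ may grow quickly with the number of layers of reticulations. If the parameters are bounded away from their extreme values, does a number of gene trees polynomial in $n$ suffice to recover every binary normal network?

\section*{Data Availability Statement}
No data were generated or analysed in this work.

\end{document}
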